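\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Oh}{\mathcal{O}^{\alpha,p}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aleq}{\lesssim}

\title[Regularity for critical O'Hara knots]{Regularity for critical O'Hara knots by comparing two scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blatt, Reiter, and Schikorra proved that critical knots of the scale-invariant O'Hara energies are of class $C^{1,\sigma}$. We give a short and self-contained proof of their theorem in the whole range $\alpha p=4$, $p\ge 2$.

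The unit tangent of a critical knot obeys a conservation law, which we test with the cross product of two mollifications of the tangent. This bounds the energy at all scales between the two mollification radii by the energy near those radii, and a power decay follows. The argument needs no fractional operators, commutator estimates, Hardy spaces, or cutoff functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\gamma:\R/\Z\to\R^3$ be a closed Lipschitz curve, and write $\mathcal D_\gamma(x,y)$ for the length of the shorter of the two arcs of $\gamma$ between the parameters $x$ and $y$. O'Hara \cite{OH91,OH92} introduced the energies
\begin{equation}\label{eq:ohara}
 \Oh(\gamma)=\int_{\R/\Z}\int_{\R/\Z}\left(\frac1{|\gamma(x)-\gamma(y)|^\alpha}-\frac1{\mathcal D_\gamma(x,y)^\alpha}\right)^{\frac p2}|\gamma'(x)|\,|\gamma'(y)|\,dx\,dy
\end{equation}
in order to single out good representatives of a knot class. The exponents are normalized here as in \cite{BRS22}. We call $\gamma$ a \emph{critical knot} if $\Oh(\gamma)<\infty$ and
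\[
 \delta\Oh(\gamma,\varphi):=\frac{d}{d\eps}\Big|_{\eps=0}\Oh(\gamma+\eps\varphi)=0\qquad\text{for all }\varphi\in C^\infty(\R/\Z,\R^3).
\]

If $\alpha p>4$, a curve of constant speed and finite energy already has a H\"older continuous tangent \cite{Blatt12}. If $\alpha p=4$, the energy is invariant under dilations and its finiteness no longer implies that the tangent is continuous, so regularity has to come from the equation. The first result in this regime concerned the M\"obius energy $\mathcal O^{2,2}$.

\begin{theorem}[Freedman--He--Wang \cite{FHW94}]
The M\"obius energy attains its infimum in each prime knot class. Its local minimizers, parametrized by arclength, belong to $C^{1,1}$.
\end{theorem}

Their proof uses M\"obius invariance. Blatt, Reiter, and Schikorra \cite{BRS22} found an analytic argument which covers critical knots and every $p\geq2$. The purpose of this paper is to give a simpler proof of their result.

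\begin{mtheorem}\label{th:main}
Let $p\ge2$ and $\alpha p=4$. Every critical knot of $\Oh$ with constant speed belongs to $C^{1,\sigma}$ for some $\sigma>0$. So does every local minimizer with constant speed.
\end{mtheorem}

The proof also shows that $\sigma$ can be chosen to depend only on $p$, see Remark~\ref{rem:sigma}.

\subsection*{Known results and earlier proofs}
Curves of finite energy were characterized by Blatt \cite{Blatt12}. For $p=2$ and $2<\alpha<3$, critical knots under a length constraint are smooth \cite{BR13}. For the M\"obius energy, He \cite{He00} improved the $C^{1,1}$-regularity of minimizers to smoothness, and \cite{BRS16} proved smoothness of all critical knots.

The papers \cite{BRS16,BRS22} view the unit tangent as a kind of fractional harmonic map into $\Sp^2$. The regularity theory of such maps goes back to Da Lio and Rivi\`ere \cite{DR11} for $p=2$ and to Schikorra \cite{S15} in the degenerate case. The proof of Theorem~\ref{th:main} in \cite{BRS22} compares the energy with a Gagliardo seminorm, localizes, and represents the equation through Riesz potentials. It then applies commutator and potential estimates from \cite{S15}, followed by an embedding theorem in Morrey spaces. The same strategy is used for tangent-point energies in \cite{BRSV}.

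For the model problem of $W^{s,n/s}$-harmonic maps into spheres, Mazowiecka and Schikorra \cite{MS18} gave a shorter proof. It rests on a nonlocal div-curl theorem in the Hardy space. For classical harmonic maps into spheres, Chang, Wang, and Yang \cite{CWY99} avoided the Hardy space by means of linear elliptic theory.

\subsection*{Main ideas behind Theorem~\ref{th:main}}
As in \cite{BRS16,BRS22}, we study $u=\gamma'$, and we express the energy through the mean oscillation of $u$ on intervals, following \cite{Blatt12,BRS22}. We keep this quantity throughout and never pass to a Sobolev norm.

Varying $u$ in the direction $\psi\wedge u$ yields a conservation law, Theorem~\ref{th:law}. Such laws are due to Shatah \cite{Shatah88}, among others, and underlie H\'elein's regularity theorem \cite{Helein90}. A nonlocal version appears in \cite{MS18}, and the same variations are used in \cite{BRS22}. Our law says that a weighted integral, over all intervals $I$, of the covariance of $\psi$ and $u_I\wedge u$ on $I$ is of lower order. Here $u_I$ is the mean of $u$ on $I$.

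The new step is the choice
\[
 \psi=u^r\wedge u^\tau,\qquad \tau=2^{-N}r,
\]
where $u^\rho$ is the mollification of $u$ at scale $\rho$. Suppose that $\tau\ll|I|\ll r$. On $I$, the map $u^r$ is close to the constant $u_I$ and $u^\tau$ is close to $u$. So $\psi$ is close to $u_I\wedge u$, and the covariance reproduces the energy density. Intervals much shorter than $\tau$ or much longer than $r$ contribute little. Hence the energy in $N$ consecutive dyadic scales is controlled by the energy near the first and the last of them, \emph{with a constant independent of $N$}. For large $N$ this forces a power decay.

The product of a coarse and a fine mollification is reminiscent of Bony's paraproduct \cite{Bony81}. The last step is a relative of Widman's hole-filling \cite{Widman71}, carried out in the scale variable. As in \cite{DR11,S15}, we use that differences of points on a sphere are tangential up to a quadratic error.

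Apart from basic integration theory, we quote only Campanato's criterion \cite{Campanato63}: \emph{if $\sigma\in(0,1)$, $f\in L^2(\R/\Z)$, and $|I|^{-1}\int_I|f-f_I|^2\le C|I|^{2\sigma}$ for all sufficiently short intervals $I$, then $f$ has a representative in $C^{0,\sigma}$.}

\subsection*{Notation}
Throughout, $p\ge2$ and $\alpha p=4$. Functions on $\R/\Z$ are regarded as periodic functions on $\R$, and $\wedge$ is the cross product. We parametrize intervals, and integrate over them, by
\[
 I=I(x,t)=[x,x+t],\qquad d\mu=\frac{dx\,dt}{t^2},\qquad x\in\R/\Z,\quad 0<t<\tfrac12 .
\]
Note that $\int t^p\,d\mu<\infty$. The mean of $f$ on $I$ is $f_I$, and we put
\[
 \|f\|_I=\big((|f|^2)_I\big)^{\frac12},\qquad \langle f,g\rangle_I=(f\cdot g)_I-f_I\cdot g_I,\qquad [f]_I=\langle f,f\rangle_I^{\frac12}.
\]
Then $|\langle f,g\rangle_I|\le[f]_I[g]_I$, and the seminorm $[\,\cdot\,]_I$ satisfies
\[
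 [f]_I^2=\min_{c}\|f-c\|_I^2=\frac1{2|I|^2}\int_I\int_I|f(y)-f(z)|^2\,dy\,dz .
\]
We freely use the following consequences, in which $I\subset J$ and $\Phi$ is Lipschitz:
\begin{gather*}
 [f]_I\le\|f\|_I,\qquad [f]_I\le\int_I|f'|,\qquad [f]_I^2\le\frac{|J|}{|I|}[f]_J^2,\\
 [\Phi\circ f]_I\le \operatorname{Lip}(\Phi)\,[f]_I,\qquad [f\wedge g]_I\le\|f\|_{L^\infty}[g]_I+\|g\|_{L^\infty}[f]_I .
\end{gather*}
Fix a nonnegative $\eta\in C_c^\infty((0,\frac12))$ with $\int\eta=1$, and set
\[
 f^\rho(y)=\int\eta(z)f(y+\rho z)\,dz .
\]
The constants hidden in $\aleq$ and $\approx$ may depend on $p$, the curve, and the test function in Section~\ref{s:law}. In Section~\ref{s:reg} they depend only on $p$ and the constant $\Lambda$ in \eqref{eq:w}.

\section{A conservation law for the unit tangent}\label{s:law}

For a measurable map $u:\R/\Z\to\Sp^2$ we write
\[
 \omega=\omega(I)=\omega(x,t):=[u]_I=\sqrt{1-|u_I|^2},\qquad W(t):=\|\omega(\cdot,t)\|_{L^p(\R/\Z)} .
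\]
When $p=2$, powers with exponent $p-2$ or $\frac p2-1$ are understood to be $1$. The next theorem contains everything that we need to know about critical knots.

\begin{theorem}\label{th:law}
Let $\gamma$ be a critical knot with $|\gamma'|=1$, and let $u=\gamma'$. Then
\begin{equation}\label{eq:finite}
 \int\omega^p\,d\mu<\infty .
\end{equation}
Moreover, there are constants $\Lambda,M\geq1$ and a measurable weight $w=w(I)$ with
\begin{equation}\label{eq:w}
 \Lambda^{-1}\omega^{p-2}\le w\le\Lambda\,\omega^{p-2}
\end{equation}
such that
\begin{equation}\label{eq:law}
 \left|\int w\,\langle\psi,u_I\wedge u\rangle_I\,d\mu\right|\le M\|\psi\|_{L^1}\qquad\text{for all }\psi\in C^\infty(\R/\Z,\R^3).
\end{equation}
\end{theorem}

The integral in \eqref{eq:law} converges absolutely, since its integrand is $O(\omega^{p-1}t)$.

\subsection{Properties of curves of finite energy}
The two lemmas of this subsection are known, cf.\ \cite{Blatt12}. We include their short proofs.

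\begin{lemma}\label{la:small}
For $u:\R/\Z\to\Sp^2$ and $|I|<\frac16$ we have
\[
 \omega(I)^p\le 6\cdot3^{\frac p2}\int_{\{|J|\le3|I|\}}\omega(J)^p\,d\mu(J).
\]
In particular, \eqref{eq:finite} implies that $\omega(I)\to0$ uniformly as $|I|\to0$.
\end{lemma}

\begin{proof}
Let $I=I(x_0,t_0)$. The intervals $J=I(x,t)$ with $x_0-t_0\le x\le x_0$ and $2t_0\le t\le3t_0$ form a set of $\mu$-measure $\frac16$. Each of them contains $I$, so that $\omega(I)^2\le3\omega(J)^2$.
\end{proof}

\begin{lemma}\label{la:bilip}
Let $|\gamma'|=1$, $\Oh(\gamma)<\infty$, and $u=\gamma'$. Then \eqref{eq:finite} holds, and
\[
 \inf_{|I|\le\frac12}|u_I|>0 .
\]
\end{lemma}

\begin{proof}
We have $\gamma(x+t)-\gamma(x)=t\,u_I$ and $\alpha p/2=2$. Hence
\[
 \Oh(\gamma)=2\int A_0^{\frac p2}\,d\mu,\qquad A_0:=|u_I|^{-\alpha}-1=(1-\omega^2)^{-\frac\alpha2}-1\ge\frac\alpha2\,\omega^2 .
\]
This gives \eqref{eq:finite}. By Lemma~\ref{la:small}, $|u_I|\ge\frac12$ for all short intervals.

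For the other intervals it suffices, by compactness, to show that $\gamma$ is injective. If $\gamma(x_0)=\gamma(y_0)$ with $x_0\ne y_0$ in $\R/\Z$, then near $(x_0,y_0)$ the integrand of \eqref{eq:ohara} is at least a positive multiple of $(|x-x_0|+|y-y_0|)^{-2}$. This function is not integrable.
\end{proof}

\subsection{The first variation}
In the situation of Lemma~\ref{la:bilip} we have $A_0\approx\omega^2$. Therefore the weight
\begin{equation}\label{eq:defw}
 w:=2A_0^{\frac p2-1}|u_I|^{-\alpha-2}
\end{equation}
satisfies \eqref{eq:w} for some $\Lambda$. Define
\[
 \Q(k):=\int w\,\langle u,k\rangle_I\,d\mu .
\]

\begin{lemma}[First variation]\label{la:variation}
Let $|\gamma'|=1$ and $\Oh(\gamma)<\infty$. There is $\lambda\in L^1(\R/\Z)$ such that, for every $\varphi\in C^\infty(\R/\Z,\R^3)$, the derivative $\delta\Oh(\gamma,\varphi)$ exists and
\[
 \tfrac12\,\delta\Oh(\gamma,\varphi)=\Q(\varphi')+\int_{\R/\Z}\lambda\,u\cdot\varphi' .
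\]
\end{lemma}

\begin{proof}
Put $k=\varphi'$ and $v=u+\eps k$. By Lemma~\ref{la:bilip} we may take $|\eps|$ so small that $|\eps|\,\|k\|_{L^\infty}\le\frac12$ and $|v_I|$ is bounded away from zero, uniformly in $I$ and $\eps$. Then
\begin{equation}\label{eq:Oeps}
 \tfrac12\Oh(\gamma+\eps\varphi)=\int A_\eps^{\frac p2}\,|v(x)|\,|v(x+t)|\,d\mu,
\end{equation}
where
\[
 A_\eps=|v_I|^{-\alpha}-\ell^{-\alpha}\ge0,\qquad \ell=\frac1t\min\left\{\int_x^{x+t}|v|,\ \int_{x+t}^{x+1}|v|\right\}.
\]

We claim that the integrand in \eqref{eq:Oeps} is Lipschitz in $\eps$ with constant $\aleq(\omega+t)^p$. For $t>\frac14$ this is clear, because $|v_I|$ and $\ell$ are uniformly Lipschitz in $\eps$ and bounded away from zero. For $t\le\frac14$ the bounds $\frac12\le|v|\le\frac32$ give $\ell=(|v|)_I$, and so
\[
 \ell^2-|v_I|^2=[v]_I^2-\big[|v|\big]_I^2,\qquad
 \partial_\eps\big(\ell^2-|v_I|^2\big)=2\langle v,k\rangle_I-2\Big\langle|v|,\frac{v\cdot k}{|v|}\Big\rangle_I .
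\]
The functions $v$, $k$, $|v|$, and $v\cdot k/|v|$ are uniformly Lipschitz functions of the pair $(u,k)$. Their seminorms on $I$ are thus $\aleq\omega+t$, and both displayed quantities are $O((\omega+t)^2)$. Moreover,
\[
 A_\eps=\big(\ell^2-|v_I|^2\big)\,\frac\alpha2\int_0^1\big(s\ell^2+(1-s)|v_I|^2\big)^{-\frac\alpha2-1}ds,
\]
and the last integral is bounded together with its $\eps$-derivative. Hence $A_\eps+|\partial_\eps A_\eps|\aleq(\omega+t)^2$. Since $p\ge2$, the claim follows.

For each fixed $t<\frac12$ we have $\ell=(|v|)_I$ once $|\eps|$ is small. Using $u_I\cdot k_I=(u\cdot k)_I-\langle u,k\rangle_I$, we find
\[
 \partial_\eps A_\eps\big|_{\eps=0}=\alpha|u_I|^{-\alpha-2}\Big(\langle u,k\rangle_I-\big(1-|u_I|^{\alpha+2}\big)(u\cdot k)_I\Big).
\]
As $(\omega+t)^p\in L^1(\mu)$, we may differentiate \eqref{eq:Oeps} under the integral sign. With $f=u\cdot k$, the result is
\[
 \Q(k)+\int\Big(A_0^{\frac p2}\big(f(x)+f(x+t)\big)-w\,\big(1-|u_I|^{\alpha+2}\big)f_I\Big)\,d\mu .
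\]
The coefficients $A_0^{p/2}$ and $w\,(1-|u_I|^{\alpha+2})$ are $O(\omega^p)$, hence $\mu$-integrable. By Fubini's theorem the last integral equals $\int\lambda f$ for some $\lambda\in L^1$ which does not depend on $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:law}}
We have already shown \eqref{eq:finite} and \eqref{eq:w}. A smooth periodic map $k$ is the sum of a constant and the derivative of a smooth periodic map, and $\Q$ vanishes on constants. So criticality and Lemma~\ref{la:variation} give
\begin{equation}\label{eq:EL}
 \Q(k)+\int_{\R/\Z}\lambda\,u\cdot k=m\cdot\int_{\R/\Z}k,\qquad m:=\int_{\R/\Z}\lambda u ,
\end{equation}
for all smooth $k$.

Now let $k=\psi\wedge u$ with $\psi$ smooth. Then $k$ is bounded and $[k]_I\aleq\omega+t$. We apply \eqref{eq:EL} to $k^\rho$ and let $\rho\to0$. Since $k^\rho\to k$ boundedly and almost everywhere, only $\Q(k^\rho)$ needs attention. We have
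\[
 [k^\rho]_{I(x,t)}\le\int\eta(z)\,[k]_{I(x+\rho z,t)}\,dz,
\]
so the inequalities of H\"older and Minkowski yield
\[
 \left|\int_{\R/\Z}w\,\langle u,k^\rho\rangle_I\,dx\right|\aleq W(t)^{p-1}\big(W(t)+t\big).
\]
The right-hand side is integrable against $t^{-2}dt$, and the inner integral converges for each fixed $t$. Hence $\Q(k^\rho)\to\Q(k)$, and \eqref{eq:EL} holds for $k=\psi\wedge u$.

As $u\cdot k=0$, we obtain $|\Q(\psi\wedge u)|\le|m|\,\|\psi\|_{L^1}$. Finally, $u_I\wedge u$ has mean zero on $I$, so
\[
 \langle u,\psi\wedge u\rangle_I=-u_I\cdot(\psi\wedge u)_I=\big(\psi\cdot(u_I\wedge u)\big)_I=\langle\psi,u_I\wedge u\rangle_I .
\]
This proves \eqref{eq:law}.\qed

\begin{remark}\label{rem:sigma}
One can arrange that $\Lambda$ depends only on $p$. Where $\omega\le\frac12$, the weight \eqref{eq:defw} satisfies \eqref{eq:w} with such a constant. On the remaining intervals, replace $w$ by $\omega^{p-2}$. Their lengths are bounded below by Lemma~\ref{la:small}, and $|\langle\psi,u_I\wedge u\rangle_I|\le(|\psi|)_I$. So this replacement only increases $M$. By Theorem~\ref{th:reg} below, the exponent in Theorem~\ref{th:main} then depends only on $p$.
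\end{remark}

\section{Regularity from the conservation law: Proof of Theorem~\ref{th:main}}\label{s:reg}

From here on the curve plays no role. We prove the following statement about maps into the sphere.

\begin{theorem}\label{th:reg}
Let $u:\R/\Z\to\Sp^2$ satisfy \eqref{eq:finite}, \eqref{eq:w}, and \eqref{eq:law}. Then $u\in C^{0,\sigma}$ for some $\sigma=\sigma(p,\Lambda)>0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By scale invariance we may assume $|\gamma'|=1$. For critical knots the assertion follows from Theorems~\ref{th:law} and~\ref{th:reg}.

Let $\gamma$ be a local minimizer, in particular of finite energy, and let $\varphi$ be smooth. For small $|\eps|$ the curves $\gamma+\eps\varphi$ lie in the knot class of $\gamma$. Indeed, by Lemma~\ref{la:bilip} the map $\varphi\circ\gamma^{-1}$ is Lipschitz, so it extends to a Lipschitz field $V$ on $\R^3$, and $\mathrm{id}+\eps V$ is an ambient isotopy. Thus $\eps\mapsto\Oh(\gamma+\eps\varphi)$ has a local minimum at $0$. It is differentiable there by Lemma~\ref{la:variation}, so $\gamma$ is critical.
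\end{proof}

\subsection{Estimates on a single interval}
The first two inequalities below will serve for scales outside $[\tau,r)$, and the third for scales inside.

\begin{lemma}\label{la:interval}
Let $a,b:I\to\R^3$ satisfy $|a|,|b|\le1$, and put $q=\langle a\wedge b,u_I\wedge u\rangle_I$. Then
\begin{align}
 |q|&\le\omega\,\big([a]_I+[b]_I\big),\label{eq:short}\\
 |q|&\le\omega\,\big(\|u-a\|_I+\|u-b\|_I\big).\label{eq:long}
\end{align}
If in addition $\omega\le\frac14$ and $|a-u_I|,|b-u_I|\le\frac14$ on $I$, then
\begin{equation}\label{eq:middle}
 q\ge\tfrac12\omega^2-\omega\,\big([a]_I+2\|u-b\|_I\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $z=u-u_I$ and $\zeta=u_I\wedge u=u\wedge z$. Then $\zeta_I=0$ and $[\zeta]_I=\|\zeta\|_I\le\|z\|_I=\omega$. Thus $|q|\le\omega\,[a\wedge b]_I$. This gives \eqref{eq:short}, and also \eqref{eq:long} because $|a\wedge b|\le|a-b|$.

For \eqref{eq:middle} we first show that $\zeta$ carries most of the oscillation of $u$. Since $|u|=1$,
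\[
 |\zeta|^2=|z|^2-(u\cdot z)^2,\qquad 2\,u\cdot z=|z|^2+\omega^2 .
\]
From $|z|\le2$ and $|z|\le|u-b|+\frac14$ we get $|z|^2\le2|u-b|+\frac14|z|$. Together with $\omega\le\frac14$, this yields $\|u\cdot z\|_I\le\|u-b\|_I+\frac14\omega$. As also $\|u\cdot z\|_I\le\omega$, we conclude that
\[
 [\zeta]_I^2=\omega^2-\|u\cdot z\|_I^2\ge\tfrac34\omega^2-\omega\|u-b\|_I .
\]
Next, the identity
\[
 a\wedge b-\zeta=a\wedge(b-u)+(a-u_I)\wedge z+a\wedge u_I
\]
shows that
\[
 [a\wedge b-\zeta]_I\le\|u-b\|_I+\tfrac14\omega+[a]_I .
\]
Now \eqref{eq:middle} follows from $q\ge[\zeta]_I^2-\omega\,[a\wedge b-\zeta]_I$.
\end{proof}

\subsection{Estimates of the error terms}
We will apply Lemma~\ref{la:interval} to mollifications of $u$. All the resulting errors have the form
\[
 X_\rho(x,t):=\begin{cases}[u^\rho]_{I(x,t)}&\text{if }t<\rho,\\[2pt] \|u-u^\rho\|_{I(x,t)}&\text{if }t\ge\rho.\end{cases}
\]
Observe that if $\bar u$ is the average of $u$ against a probability density on an interval $J$, and this density is at most $K/|J|$, then
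\begin{equation}\label{eq:average}
 |\bar u-u_J|\le K\,\omega(J).
\end{equation}

\begin{lemma}\label{la:errors}
For $t,\rho\in(0,\frac12)$ we have
\[
 \|X_\rho(\cdot,t)\|_{L^p}\aleq\min\{1,t/\rho\}\,W(\rho)\qquad\text{and}\qquad\|u-u^\rho\|_{L^1}\aleq W(\rho).
\]
\end{lemma}

\begin{proof}
Since $\int\eta'=0$,
\[
 |(u^\rho)'(y)|=\frac1\rho\left|\int\eta'(z)\big(u(y+\rho z)-u_{I(y,\rho)}\big)\,dz\right|\aleq\frac{\omega(y,\rho)}{\rho}.
\]
For $t<\rho$ we thus have $X_\rho(x,t)\aleq\rho^{-1}\int_0^t\omega(x+s,\rho)\,ds$, and Minkowski's inequality gives the first bound.

Let $t\ge\rho$. For $y\in I(x,\rho/2)$, the value $u^\rho(y)$ is an average of $u$ over $I(x,\rho)$ with density $\aleq1/\rho$. So \eqref{eq:average} implies $\|u-u^\rho\|_{I(x,\rho/2)}\aleq\omega(x,\rho)$. Covering $I(x,t)$ by $n\le3t/\rho$ consecutive intervals of length $\rho/2$, we obtain
\[
 X_\rho(x,t)^2\aleq\frac\rho t\sum_{j=0}^{n-1}\omega\big(x+\tfrac{j\rho}2,\rho\big)^2 .
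\]
The triangle inequality in $L^{p/2}$ gives the first bound in this case too. The second bound follows from $\|u-u^\rho\|_{L^1}\le\|X_\rho(\cdot,\rho)\|_{L^1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:reg}}
Define the energy at scale $t$ by
\[
 E(t):=\frac{W(t)^p}{t},\qquad\text{so that}\qquad\int_0^{1/2}E(t)\,\frac{dt}t=\int\omega^p\,d\mu<\infty .
\]
We also need the energy near the scale $\rho$,
\[
 \bar E(\rho):=E(\rho)+\int_0^{1/2}\kappa(t/\rho)\,E(t)\,\frac{dt}t,\qquad\kappa(s):=\min\{s,1/s\}^{\frac1p}.
\]

\begin{proposition}[Two-scale estimate]\label{pr:twoscale}
There is a constant $C_0=C_0(p,\Lambda)$ with the following property. For every $N\in\N$ there is $r_0\in(0,\frac1{12})$ such that, for $0<r<r_0$ and $\tau=2^{-N}r$,
\begin{equation}\label{eq:twoscale}
 \int_\tau^rE(t)\,\frac{dt}t\le C_0\Big(\bar E(\tau)+\bar E(r)+Mr^{\frac1p}\Big).
\end{equation}
\end{proposition}

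\begin{proof}
Let $I=I(x,t)$ with $\tau\le t<r$, and let $y\in I$. The vectors $u^r(y)$, $u^\tau(y)$, and $u_I$ are averages of $u$ over $I(x,2r)$ with densities $\aleq1/\tau$. By \eqref{eq:average},
\[
 |u^r(y)-u_I|+|u^\tau(y)-u_I|\aleq2^N\omega(x,2r).
\]
By Lemma~\ref{la:small} we can therefore choose $r_0$ such that, on all these intervals, the hypotheses of \eqref{eq:middle} hold for $a=u^r$ and $b=u^\tau$. We also require $Mr_0^{1/p}\le1$. The number $N$ enters the proof only through this choice of $r_0$.

Set $\psi=u^r\wedge u^\tau$. We use \eqref{eq:short} for $t<\tau$, \eqref{eq:middle} for $\tau\le t<r$, and \eqref{eq:long} for $t\ge r$. In all three cases,
\[
 \langle\psi,u_I\wedge u\rangle_I\ge\tfrac12\,\chi_{[\tau,r)}(t)\,\omega^2-2\omega\,(X_\tau+X_r).
\]
Multiply by $w$ and integrate. By \eqref{eq:w} and \eqref{eq:law},
\begin{equation}\label{eq:tested}
 \int_\tau^rE(t)\,\frac{dt}t\aleq\int\omega^{p-1}(X_\tau+X_r)\,d\mu+M\|\psi\|_{L^1}.
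\end{equation}

Let $\rho\in\{\tau,r\}$. H\"older's inequality and Lemma~\ref{la:errors} give
\begin{align*}
 \frac1t\int_{\R/\Z}\omega^{p-1}X_\rho\,dx
 &\aleq\min\{1,t/\rho\}\,(\rho/t)^{\frac1p}\,E(t)^{1-\frac1p}E(\rho)^{\frac1p}\\
 &\le\kappa(t/\rho)\,\big(E(t)+E(\rho)\big),
\end{align*}
where we used $1-\frac1p\ge\frac1p$. Since $\int_0^\infty\kappa(s)\frac{ds}s=2p$, it follows that $\int\omega^{p-1}X_\rho\,d\mu\aleq\bar E(\rho)$.

Finally, $|\psi|\le|u-u^\tau|+|u-u^r|$ and $W(\rho)=\rho^{1/p}E(\rho)^{1/p}\le r^{1/p}(1+E(\rho))$. So Lemma~\ref{la:errors} and the choice of $r_0$ give
\[
 M\|\psi\|_{L^1}\aleq Mr^{\frac1p}+E(\tau)+E(r).
\]
Inserting these bounds into \eqref{eq:tested} proves \eqref{eq:twoscale}.
\end{proof}

When we integrate \eqref{eq:twoscale} in $r$, each scale is counted about $N$ times on the left, but only a bounded number of times on the right. This remains true after inserting a slowly varying power weight.

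\begin{proof}[Proof of Theorem~\ref{th:reg}]
Fix an integer $N>\max\{2p,\,6C_0(1+4p)\}$, take $r_0$ from Proposition~\ref{pr:twoscale}, and put $\beta=1/N$ and $t_0=2^{-N}r_0$. For $\eps>0$ let
\[
 g(t):=\max\{t,\eps\}^{-\beta},\qquad S:=\int_0^{1/2}g(t)E(t)\,\frac{dt}t<\infty .
\]
The weight $g$ is nonincreasing and satisfies
\begin{equation}\label{eq:slow}
 g(s)\le\max\{s/t,\,t/s\}^\beta\,g(t)\qquad\text{for all }s,t>0 .
\end{equation}
We multiply \eqref{eq:twoscale} by $g(r)/r$ and integrate over $0<r<r_0$.

For $t\le r\le2^Nt$ we have $g(r)\ge\frac12g(t)$ by \eqref{eq:slow}. Since $\frac12\log2>\frac13$, Fubini's theorem shows that the left-hand side is at least
\[
 \int_0^{t_0}E(t)\int_t^{2^Nt}g(r)\,\frac{dr}r\,\frac{dt}t\ge\frac N3\int_0^{t_0}g(t)E(t)\,\frac{dt}t\ge\frac N3\left(S-t_0^{-\beta}\int\omega^p\,d\mu\right).
\]

For the right-hand side, \eqref{eq:slow} and $\beta\le\frac1{2p}$ give
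\[
 \int_0^\infty g(\rho)\,\kappa(t/\rho)\,\frac{d\rho}\rho\le4p\,g(t),\qquad\text{hence}\qquad\int_0^{r_0}g(r)\bar E(r)\,\frac{dr}r\le(1+4p)\,S .
\]
The term with $\bar E(2^{-N}r)$ obeys the same bound, because $g(r)\le g(2^{-N}r)$. Also $\int_0^{r_0}g(r)\,r^{1/p}\frac{dr}r\le2p$. Altogether,
\[
 \left(\frac N3-2C_0(1+4p)\right)S\le\frac N3\,t_0^{-\beta}\int\omega^p\,d\mu+2p\,C_0M .
\]
The factor in front of $S$ is positive, and the right-hand side does not depend on $\eps$. Letting $\eps\to0$, monotone convergence yields
\[
 \int|J|^{-\beta}\,\omega(J)^p\,d\mu(J)<\infty .
\]
By Lemma~\ref{la:small} there is a constant $C$ with $\omega(I)^p\le C|I|^\beta$ whenever $|I|<\frac16$. Campanato's criterion now gives $u\in C^{0,\sigma}$ with $\sigma=\beta/p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blatt12}
S.~Blatt.
Boundedness and regularizing effects of O'Hara's knot energies.
\emph{J. Knot Theory Ramifications}, 21(1):1250010, 2012.

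\bibitem{BR13}
S.~Blatt and Ph.~Reiter.
Stationary points of O'Hara's knot energies.
\emph{Manuscripta Math.}, 140:29--50, 2013.

\bibitem{BRS16}
S.~Blatt, Ph.~Reiter, and A.~Schikorra.
Harmonic analysis meets critical knots. Critical points of the M\"obius energy are smooth.
\emph{Trans. Amer. Math. Soc.}, 368:6391--6438, 2016.

\bibitem{BRS22}
S.~Blatt, Ph.~Reiter, and A.~Schikorra.
On O'Hara knot energies I: Regularity for critical knots.
\emph{J. Differential Geom.}, 121(3):385--424, 2022. arXiv:1905.06064.

\bibitem{BRSV}
S.~Blatt, Ph.~Reiter, A.~Schikorra, and N.~Vorderobermeier.
Scale-invariant tangent-point energies for knots.
arXiv:2104.10238.

\bibitem{Bony81}
J.-M.~Bony.
Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 14:209--246, 1981.

\bibitem{Campanato63}
S.~Campanato.
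Propriet\`a di h\"olderianit\`a di alcune classi di funzioni.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 17:175--188, 1963.

\bibitem{CWY99}
S.-Y.~A.~Chang, L.~Wang, and P.~C.~Yang.
Regularity of harmonic maps.
\emph{Comm. Pure Appl. Math.}, 52:1099--1111, 1999.

\bibitem{DR11}
F.~Da Lio and T.~Rivi\`ere.
Three-term commutator estimates and the regularity of $\frac12$-harmonic maps into spheres.
\emph{Anal. PDE}, 4:149--190, 2011.

\bibitem{FHW94}
M.~H.~Freedman, Z.-X.~He, and Z.~Wang.
M\"obius energy of knots and unknots.
\emph{Ann. of Math. (2)}, 139:1--50, 1994.

\bibitem{He00}
Z.-X.~He.
The Euler--Lagrange equation and heat flow for the M\"obius energy.
\emph{Comm. Pure Appl. Math.}, 53:399--431, 2000.

\bibitem{Helein90}
F.~H\'elein.
R\'egularit\'e des applications faiblement harmoniques entre une surface et une sph\`ere.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 311:519--524, 1990.

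\bibitem{MS18}
K.~Mazowiecka and A.~Schikorra.
Fractional div-curl quantities and applications to nonlocal geometric equations.
\emph{J. Funct. Anal.}, 275:1--44, 2018. arXiv:1703.00231.

\bibitem{OH91}
J.~O'Hara.
Energy of a knot.
\emph{Topology}, 30:241--247, 1991.

\bibitem{OH92}
J.~O'Hara.
Family of energy functionals of knots.
\emph{Topology Appl.}, 48:147--161, 1992.

\bibitem{S15}
A.~Schikorra.
Integro-differential harmonic maps into spheres.
\emph{Comm. Partial Differential Equations}, 40:506--539, 2015. arXiv:1401.6854.

\bibitem{Shatah88}
J.~Shatah.
Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model.
\emph{Comm. Pure Appl. Math.}, 41:459--469, 1988.

\bibitem{Widman71}
K.-O.~Widman.
H\"older continuity of solutions of elliptic systems.
\emph{Manuscripta Math.}, 5:299--308, 1971.

\end{thebibliography}

\end{document}
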